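\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Irreducible fake quadrics of mixed type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} We construct fake quadrics uniformized by an irreducible lattice which interchanges the two factors of the bidisk. We also determine the quaternion algebras over real quadratic fields for which such a lattice can contain the norm one group of a maximal order. There are exactly six.

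\section{Introduction}

A fake quadric is a minimal surface of general type with $p_g=q=0$ and $K^2=8$. The classical examples are quotients $\Gamma\backslash\HH^2$ of the product of two upper half planes. Examples of another nature were found only recently (cf. \cite{Sz}, \cite{BR}). A lattice $\Gamma$ in $\Aut(\HH^2)=PSL_2(\R)^2\rtimes\Z/2$ is reducible or irreducible, and it is called \emph{mixed} if some element interchanges the two factors. So the fake quadrics covered by $\HH^2$ fall a priori into four classes.

The two reducible classes are completely known. By the work of Bauer, Catanese and Grunewald and of Frapporti, there are twelve unmixed and five mixed families (cf. \cite{BCG}, \cite{Fr}). The parity of their intersection forms, asked for in \cite{CCCK}, is now also known (cf. \cite{CKKL}, \cite{Kim}).

An irreducible lattice comes from a quaternion algebra over a totally real field. The first fake quadrics of this kind are due to Kuga and Shavel (cf. \cite{Sh}), and D\v{z}ambi\'c studied them systematically in \cite{Dz}. These papers treat unmixed lattices only. Linowitz, Stover and Voight were the first to allow mixed ones (cf. \cite{LSV}, where unmixed lattices are called \emph{stable}). They characterized the commensurability classes containing a mixed lattice, and listed the maximal lattices which might contain the group of a fake quadric. They also asked when a mixed extension of a lattice is torsion free. As far as we know, no fake quadric in the fourth class has been exhibited. Our result is the following.

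\begin{Theorem}\label{main}
Irreducible fake quadrics of mixed type exist. More precisely, let $B$ be a totally indefinite quaternion division algebra over a real quadratic field $k=\Q(\sqrt d)$, let $R$ be its set of ramified primes, and let $\OO\subset B$ be a maximal order. There is a fake quadric $X=\Gamma\backslash\HH^2$ with $\Gamma$ torsion free, mixed and containing $\OO^1/\{\pm1\}$ if and only if $(d,R)$ is one of the following:
\begin{enumerate}
\item[(I)] $d=7$, $R=\{\p_2,\p_7\}$;
\item[(II)] $d=3$, $R=\{\p_3,(5)\}$;
\item[(III)] $d=3$, $R=\{\p_2,(7)\}$;
\item[(IV)] $d=15$, $R=\{\p_3,\p_5\}$;
\item[(V)] $d=6$, $R=\{\p_2,\p_3,\p_5,\p_5'\}$;
\item[(VI)] $d=7$, $R=\{\p_2,\p_7,\p_3,\p_3'\}$.
\end{enumerate}
For every such $X$, the tangent bundle is stable with respect to each polarization, there is no totally geodesic complex curve, and the intersection form is even.
\end{Theorem}

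\begin{Remark}
By Mostow rigidity, surfaces from different cases are not homotopy equivalent, and none of them is homotopy equivalent to a surface in one of the other three classes. The list is complete under the stated hypotheses only. We do not classify the lattices of higher level, nor those over fields of higher degree.
\end{Remark}

Section \ref{bt} collects the standard facts we need. In Section \ref{swap} we attach an invariant to each automorphism interchanging the factors, and reduce the theorem to arithmetic conditions. Section \ref{list} excludes all algebras except the six above. Section \ref{exist} constructs the surfaces and proves their properties; it does not depend on Section \ref{list}.

A mixed fake quadric has an \'etale double cover $Y$ with $\chi(\OO_Y)=2$ whose tangent bundle splits. So we have to find such a $Y$ with a \emph{free} involution exchanging the two summands. The usual source of involutions exchanging them is Galois conjugation on $B=B_0\otimes_\Q k$ (cf. \cite{Gr} and the references in \cite[Section 3]{LSV}), but this fixes a curve. We use instead algebras which are isomorphic to their Galois conjugate and yet do not descend to $\Q$. For them the double cover is automatically unramified. This property of $B$ is also necessary if one wants it to be unramified for all lattices (Proposition \ref{free}), which answers the question of \cite{LSV} over quadratic fields at the level of commensurability classes.

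\textbf{Notations and conventions:} The integer $d>1$ is squarefree, $D$ is the discriminant of $k=\Q(\sqrt d)$, and $t$ is the number of prime factors of $D$. We write $x\mapsto x'$ for conjugation and $N$ for the norm. A prime of $k$ above $p$ is written $(p)$ if $p$ is inert, and $\p_p$ otherwise. It is \emph{non-split} if $p$ is inert or ramified in $k$. The Hilbert symbol of $\Q_p$ is $(\ ,\ )_p$. Throughout, $B$, $R$ and $\OO$ are as in Theorem \ref{main}, so $r=|R|$ is even. We put
$$\Gamma^1=\OO^1/\{\pm1\},\qquad \zeta=\zeta_k(-1),\qquad \Pi=\prod_{\p\in R}(N\p-1).$$
The set of rational primes lying below a non-split prime of $R$ is denoted by $\Sigma$. For a lattice $\Gamma$, the subgroup preserving each factor is $\Gamma^0$.

\section{Basic tools}\label{bt}

The material of this section is known (cf. \cite{Sh}, \cite{Dz}, \cite{LSV}, \cite{Vi}). We include short proofs of the precise forms we use.

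\subsection{Quotients of the bidisk}
Fix an isomorphism $(\iota_1,\iota_2):B\otimes_\Q\R\cong M_2(\R)^2$. The group $\Aut_\Q(B)$ of ring automorphisms embeds in $PGL_2(\R)^2\rtimes\Z/2$, so it acts holomorphically on $(\C\setminus\R)^2$. Let $\Aut^+(B)$ be the stabilizer of $\HH^2$. Its elements preserving the factors are the inner automorphisms $\Inn(g)$ with $\nrd(g)$ totally positive. The other elements are \emph{semilinear}, that is, they induce conjugation on $k$.

The group $\Gamma^1$ is an irreducible cocompact lattice. A subgroup of finite index in $\OO^1$ spans $B$ over $\Q$, so every lattice in $\Aut(\HH^2)$ commensurable with $\Gamma^1$ lies in $\Aut^+(B)$ (cf. \cite[Section 3]{LSV}).

\begin{Proposition}[cf. \cite{Sh}, \cite{MS}]\label{inv}
If $\Gamma\supset\Gamma^1$ is a torsion free lattice, then $X=\Gamma\backslash\HH^2$ has ample canonical class, and
$$q(X)=0,\qquad K_X^2=2e(X),\qquad e(X)=\frac{2\zeta\,\Pi}{[\Gamma:\Gamma^1]}.$$
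In particular $X$ is a fake quadric if and only if $e(X)=4$.
\end{Proposition}

Siegel's formula and the functional equation give (cf. \cite[Chapter I]{vdG})
\begin{equation}\label{siegel}
\zeta=\frac1{60}\sum_{\substack{b\in\Z,\ b^2<D\\ b\equiv D\ (2)}}\sigma_1\Big(\frac{D-b^2}{4}\Big),
\qquad
\zeta=\frac{D^{3/2}\zeta_k(2)}{4\pi^4}>\frac{D^{3/2}}{360}.
\end{equation}
The inequality holds because $\zeta_k(2)>\zeta_\Q(4)=\pi^4/90$.

\subsection{Maximal orders}
For $\p\notin R$, the maximal orders of $B_\p\cong M_2(k_\p)$ are the vertices of a tree. We denote the distance in this tree by $\dist_\p$.

\begin{Proposition}[cf. \cite{Vi}, Chapters II and III]\label{orders}
The following hold.
\begin{enumerate}
\item[(i)] The map $\nrd:B^\times\to k^\times$ is surjective.
\item[(ii)] $\dist_\p(\OO,g\OO g^{-1})\equiv v_\p(\nrd g)\pmod 2$ for $g\in B_\p^\times$.
\item[(iii)] Two maximal orders at even distance for every $\p\notin R$ are conjugate by an element of reduced norm $1$.
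\item[(iv)] For $\p\notin R$, the vertex $\OO_\p$ is the only point of the tree fixed by $\Gamma^1$.
\end{enumerate}
\end{Proposition}

Here (i) is the norm theorem, and (iii), (iv) follow from strong approximation.

\subsection{The lattices containing $\Gamma^1$}
Let $\Omega_R\subset k^\times/k^{\times2}$ be the group of classes of totally positive $m$ such that $v_\p(m)$ is even for all $\p\notin R$. For a subgroup $\Omega\subset\Omega_R$ put
$$\Gamma_\Omega=\{\Inn(g)\mid g\OO g^{-1}=\OO,\ \nrd(g)\in\Omega\}.$$

\begin{Lemma}\label{lattices}
The reduced norm induces an isomorphism $\Gamma_\Omega/\Gamma^1\cong\Omega$. Every lattice $\Gamma\supset\Gamma^1$ preserves $\OO$, and $\Gamma^0=\Gamma_\Omega$ for some $\Omega$.
\end{Lemma}
\begin{proof}
An element of reduced norm $1$ which normalizes $\OO$ lies in $\OO$, as one checks locally. This gives injectivity, and surjectivity follows from Proposition \ref{orders} (i)--(iii).

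For $\p\notin R$, the group $\Gamma^0$ has a finite orbit on the tree, hence a fixed point. By (iv) this point is $\OO_\p$. So $\OO$ is the only maximal order preserved by $\Gamma^0$. As $\Gamma^0$ is normal in $\Gamma$, it is preserved by $\Gamma$. The last assertion follows from (ii).
\end{proof}

\begin{Lemma}\label{genus}
A totally positive $m$ with $N(m)\in\Q^{\times2}$ lies in $\Q_{>0}\,k^{\times2}$. The kernel of the map $v:\Omega_R\to(\Z/2)^R$ given by the valuations consists of the classes of the positive divisors of $D$, and has order $2^{t-1}$.
\end{Lemma}
\begin{proof}
If $N(m)=c^2$, then $m/c=y/y'=y^2/N(y)$ for some $y$ by Hilbert 90. This proves the first assertion, and it applies to each $m\in\ker v$. A squarefree integer has even valuation at all primes of $k$ exactly when it divides $D$. Finally, the kernel of $\Q^\times/\Q^{\times2}\to k^\times/k^{\times2}$ is $\{1,d\}$.
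\end{proof}

\subsection{Elements of finite order}
We call a totally positive $m$ \emph{good} if $-m$ is a square in $k_\p$ for some $\p\in R$. Equivalently, $k(\sqrt{-m})$ does not embed in $B$.

\begin{Lemma}\label{torsion}
If $\Gamma_\Omega$ is torsion free, then $3$ and all elements of $\Omega$, including $1$, are good. The converse holds if $d\neq5$.
\end{Lemma}
\begin{proof}
Let $\Inn(g)\in\Gamma_\Omega$ have prime order $\ell$. If $\ell=2$, then $g^2=-\nrd(g)$, so $\nrd(g)$ is not good. If $\ell$ is odd, then $g/\bar g$ is a primitive $\ell$-th root of unity in the quadratic extension $k(g)$. For $d\ne5$ this forces $\ell=3$, and then $3$ is not good. This proves the converse.

For the first assertion we use the absence of selectivity (cf. \cite{CF}). Suppose that some $m\in\Omega$, or $3$, is not good. Choose $g\in B$ with $g^2=-m$, respectively $g^2+g+1=0$, and put $L=k(g)$. For $\p\notin R$, the element $g$ acts on the tree with finite order, and without inversion by Proposition \ref{orders} (ii). Hence $g$ normalizes a maximal order $\OO_1$.

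Since $L/k$ is ramified at infinity, the norm map of class groups is onto. So there are an idele $l$ of $L$ and $c\in k^\times$ with $v_\p(c\,N_{L/k}l)=\dist_\p(\OO,\OO_1)$ for all $\p\notin R$. The order $l\OO_1l^{-1}$ is normalized by $g$, and it is conjugate to $\OO$ by Proposition \ref{orders}. Thus a conjugate of $g$ gives a torsion element of $\Gamma_\Omega$.
\end{proof}

\section{The semilinear automorphisms}\label{swap}

A semilinear automorphism is an isomorphism between $B$ and its Galois conjugate. So one exists if and only if $R'=R$. We assume this in the first two subsections.

\subsection{The invariant $\delta$}
Let $\varphi$ be semilinear. By the Skolem--Noether theorem, $\varphi^2=\Inn(u)$ for some $u\in B^\times$. As $\varphi$ commutes with $\varphi^2$, we have $\varphi(u)=cu$ with $c\in k^\times$, and $\varphi^2(u)=u$ gives $cc'=1$. By Hilbert 90 we may rescale $u$ so that $\varphi(u)=u$. Then $u$ is unique up to $\Q^\times$, and $\nrd(u)$ is rational. Define
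$$\delta(\varphi)=\nrd(u)\in\Q^\times/\Q^{\times2}.$$
We regard $\delta(\varphi)$ as a squarefree integer.

Any other semilinear automorphism has the form $\psi=\Inn(g)\varphi$. The element $w=g\varphi(g)u$ satisfies $\psi^2=\Inn(w)$, and $\psi(w)=g\varphi(g)\varphi^2(g)ug^{-1}=w$. Hence
\begin{equation}\label{change}
\delta(\Inn(g)\varphi)=N(\nrd g)\,\delta(\varphi).
\end{equation}
The same definition and formula are valid over $\Q_p$ when $p$ does not split in $k$.

The next lemma is a form of the classical criterion for the existence of involutions of the second kind (cf. \cite[\S3]{KMRT}).

\begin{Lemma}\label{symbols}
A class $\delta\in\Q^\times/\Q^{\times2}$ equals $\delta(\varphi)$ for some semilinear $\varphi$ if and only if
\begin{equation}\label{hilb}
\{p\mid (d,\delta)_p=-1\}=\Sigma.
\end{equation}
\end{Lemma}
\begin{proof}
By (\ref{change}) and Proposition \ref{orders} (i), the values $\delta(\varphi)$ fill one coset of $N(k^\times)$. By Hasse's norm theorem, such a coset is determined by the symbols $(d,\delta)_p$. So it is enough to prove (\ref{hilb}) for $\delta=\delta(\varphi)$.

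If $p$ splits in $k$, the symbol is $1$. Otherwise let $\p$ be the prime above $p$. If $B_\p\cong M_2(k_\p)$, then entrywise conjugation has invariant $1$. So $\delta(\varphi)$ is a local norm by (\ref{change}), and the symbol is again $1$.

Let $B_\p$ be a division algebra, and suppose that $\delta(\varphi)$ is a local norm. The local reduced norm is surjective, so after changing $\varphi$ by an inner automorphism of $B_\p$ we may assume that $\nrd(u)=1$. If $u=-1$, then $\varphi^2=1$. If $u\neq-1$, put $g=1+\bar u$. Then $\varphi(g)=g$ and $gu=\bar g$, so
$$(\Inn(g)\varphi)^2=\Inn(g^2u)=\Inn(g\bar g)=1.$$
In both cases $B_\p$ has a semilinear automorphism of order $2$, and so it descends to $\Q_p$. But every quadratic extension of $\Q_p$ splits every quaternion algebra over $\Q_p$. This is a contradiction.
\end{proof}

\begin{Proposition}\label{integral}
A squarefree integer $\delta$ equals $\delta(\varphi)$ for some semilinear $\varphi\in\Aut^+(B)$ with $\varphi(\OO)=\OO$ if and only if it is positive, satisfies (\ref{hilb}), and has all its prime factors below primes of $R$.
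\end{Proposition}
We call such an integer $\delta$ \emph{admissible}.
\begin{proof}
Let $\varphi$ be any semilinear automorphism. It acts by $(z_1,z_2)\mapsto(h_1z_2,h_2z_1)$ with $h_i\in GL_2(\R)$, and $\varphi^2$ acts by $(h_1h_2,h_2h_1)$. So $\delta(\varphi)>0$ if and only if $\det h_1$ and $\det h_2$ have the same sign. For $\p\notin R$ put $\nu_\p=\dist_\p(\OO,\varphi(\OO))$, and let $p$ lie below $\p$.

\begin{Claim}
If $p$ splits in $k$, then $\nu_\p+\nu_{\p'}\equiv v_p(\delta(\varphi))\pmod2$. If $p$ ramifies in $k$, then $\nu_\p\equiv v_p(\delta(\varphi))\pmod2$.
\end{Claim}
\begin{proof}[Proof of the claim]
In the split case $\varphi$ maps the tree at $\p'$ isometrically to the tree at $\p$. Hence $\nu_{\p'}=\dist_\p(\varphi(\OO),\varphi^2(\OO))$, and
$$\nu_\p+\nu_{\p'}\equiv\dist_\p(\OO,u\OO u^{-1})\equiv v_p(\nrd u).$$
In the ramified case, identify $\OO_\p$ with the ring of integral matrices. Write $\varphi$ as entrywise conjugation followed by $\Inn(h)$. Then $\nu_\p\equiv v_\p(\det h)=v_p(N(\det h))$, and we apply (\ref{change}).
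\end{proof}

The conditions are therefore necessary. Conversely, let $\delta$ satisfy them, and choose $\varphi$ with $\delta(\varphi)=\delta$ by Lemma \ref{symbols}. By the claim there is $c\in\Q^\times$ with $v_\p(c)\equiv\nu_\p\pmod 2$ for all $\p\notin R$. We may give $c$ the common sign of $\det h_1$ and $\det h_2$.

Take $g$ with $\nrd(g)=c$ and put $\psi=\Inn(g)\varphi$. Then $\psi\in\Aut^+(B)$, and $\delta(\psi)=\delta$ because $N(c)=c^2$. Moreover $\psi(\OO)$ is at even distance from $\OO$ everywhere. By Proposition \ref{orders} (iii), a further change by an element of reduced norm $1$ makes $\psi$ preserve $\OO$.
\end{proof}

\subsection{The ramification of the double cover}

\begin{Proposition}\label{free}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\Sigma\neq\emptyset$;
\item[(ii)] every mixed lattice $\Gamma$ commensurable with $\Gamma^1$, with $\Gamma^0$ torsion free, is itself torsion free.
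\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\Gamma^0$ be torsion free, and let $\varphi\in\Gamma\setminus\Gamma^0$ have finite order. Then $\varphi^2=1$, so $\delta(\varphi)=1$, and $\Sigma=\emptyset$ by Lemma \ref{symbols}.

Conversely, let $\Sigma=\emptyset$. Take the rational quaternion algebra $B_0$ ramified at the primes below $R$ and, if their number is odd, at one inert prime. Then $B\cong B_0\otimes k$, so there is a semilinear $\varphi$ of order $2$. It acts by $(z_1,z_2)\mapsto(hz_2,h^{-1}z_1)$. Conjugating if necessary by an element whose reduced norm has signs $(+,-)$, we get $\det h>0$. Let $\Lambda\subset\Gamma^1$ be torsion free of finite index. The lattice generated by $\Lambda\cap\varphi\Lambda\varphi$ and $\varphi$ violates (ii).
\end{proof}

\subsection{A numerical criterion}

\begin{Proposition}\label{criterion}
Suppose that there is a fake quadric of mixed type with $\Gamma\supset\Gamma^1$. Then $R'=R$, and there is a subgroup $\Omega\subset\Omega_R$, stable under conjugation, such that
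\begin{enumerate}
\item[(a)] $\zeta\,\Pi=4|\Omega|$;
\item[(b)] $3$ and all elements of $\Omega$ are good;
\item[(c)] $\Omega$ contains the class of an admissible $\delta$.
\end{enumerate}
Conversely, if these conditions hold, $d\neq5$ and $\Sigma\ne\emptyset$, then such a fake quadric exists.
\end{Proposition}
\begin{proof}
Given $\Gamma$, take $\varphi\in\Gamma\setminus\Gamma^0$. By Lemma \ref{lattices}, $\varphi$ preserves $\OO$ and $\Gamma^0=\Gamma_\Omega$. Since $\varphi$ normalizes $\Gamma^0$, the group $\Omega$ is stable under conjugation. Since $\varphi^2\in\Gamma^0$, it contains $\delta(\varphi)$. Conditions (a) and (b) come from Proposition \ref{inv} and Lemma \ref{torsion}.

For the converse, choose $\varphi$ with invariant $\delta$ as in Proposition \ref{integral}. It normalizes $\Gamma_\Omega$, and $\varphi^2\in\Gamma_\Omega$ by (c). So $\Gamma=\Gamma_\Omega\cup\varphi\Gamma_\Omega$ is a mixed lattice containing $\Gamma^1$ with index $2|\Omega|$. It is torsion free by Lemma \ref{torsion} and Proposition \ref{free}. The quotient has Euler number $4$ by (a).
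\end{proof}

\section{The possible algebras}\label{list}

In this section we assume the conditions of Proposition \ref{criterion}, and show that $(d,R)$ is in the list of Theorem \ref{main}.

\subsection{Bounding the discriminant}
If $m$ has odd valuation at every prime of $R$, it is not good. So $v:\Omega\to(\Z/2)^R$ is not onto, and Lemma \ref{genus} gives
\begin{equation}\label{omega}
|\Omega|\leq2^{r+t-2},\quad\text{with equality only if }\ker v\subset\Omega.
\end{equation}
Put $P=\Pi/2^r=\prod_{\p\in R}\frac{N\p-1}{2}$. By (a) and (\ref{siegel}),
\begin{equation}\label{bound}
P\leq 2^t/\zeta,\qquad D^{3/2}<360\cdot2^t/P.
\end{equation}

Since $60\zeta$ is an integer and $\zeta\Pi$ is a power of $2$, the odd part of $\Pi$ divides $15$. Split primes occur in $R$ in conjugate pairs, so each of them has $N\p-1$ equal to a power of $2$.

Since $3$ is good, there is $\fa\in R$ with $-3\in k_\fa^{\times2}$. Either $N\fa\equiv1\pmod 3$, or $k_\fa=\Q_3(\sqrt{-3})$. So there are two cases.

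$Case~A$: $3\mid\Pi$. We take for $\fa$ the unique prime of $R$ with $N\fa\equiv1\pmod3$.

$Case~B$: $3\nmid\Pi$. Then $\fa=\p_3$ and $D\equiv6\pmod9$.

In both cases $\fa$ is non-split. As $r$ is even, $R$ contains an odd number of further non-split primes.

\begin{Claim}
$P\geq3/2$ in Case $A$, and $P\geq1/2$ in Case $B$.
\end{Claim}
\begin{proof}
Only primes of norm $2$ contribute a factor less than $1$. If $R$ contains at most one of them, the claim is clear; note that there is none if $N\fa=4$. If $R$ contains two, then $-1$ is a square at neither. Since $1$ is good, $R$ then contains a prime of norm congruent to $1$ modulo $4$. This settles Case $B$, and Case $A$ with $N\fa=7$. For $N\fa\geq13$ we have $P\geq6/4$.
\end{proof}

A discriminant with $t\geq4$ is at least $660\cdot7^{t-4}$, which contradicts (\ref{bound}). For $t=1,2,3$, Case $A$ gives $D\leq61,97,154$ respectively. In Case $B$ we have $t\geq2$, and $D\le202,321$ for $t=2,3$. Here are the remaining discriminants, with the values obtained from (\ref{siegel}). The last six entries concern Case $B$ only.
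{\small
$$\begin{array}{c|ccccccccc}
D\ (t=1)&5&8&13&17&29&37&41&53&61\\ \hline
6\zeta&1/5&1/2&1&2&3&5&8&7&11
\end{array}$$
$$\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccccccccccc}
D\ (t=2)&12&21&24&28&33&40&44&56&57&65&69&76&77&85&88&92&93\\ \hline
6\zeta&1&2&3&4&6&7&7&10&14&16&12&19&12&18&23&20&18
\end{array}$$
$$\begin{array}{c|cccc}
D\ (t=3)&60&105&120&140\\ \hline
6\zeta&12&36&34&38
\end{array}
\qquad
\begin{array}{c|cccccc}
D&141&168&177&204&285&312\\ \hline
6\zeta&36&54&78&78&96&138
\end{array}$$}

For $D=5$, condition (a) requires a non-split prime with $N\p\equiv1\pmod5$. There is none, because inert primes satisfy $p^2\equiv-1\pmod 5$. For the other fields, (a) leaves the following discriminants, shown with the upper bound (\ref{bound}) for $P$.
$$\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccc|ccccc}
&\multicolumn{8}{c|}{Case~A}&\multicolumn{5}{c}{Case~B}\\
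D&8&12&13&17&21&28&41&65&24&33&60&69&285\\ \hline
2^t/\zeta&24&24&12&6&12&6&3/2&3/2&8&4&4&2&1/2
\end{array}$$
For these fields $N\p-1$ is a power of $2$ for every $\p\in R\setminus\{\fa\}$. This has two consequences.
\begin{enumerate}
\item[$\bullet$] A non-split prime $\fb\in R\setminus\{\fa\}$ is either the inert prime $(3)$, or is ramified over $2$ or over a Fermat prime.
\item[$\bullet$] A split prime in $R$ lies over $2$, $3$ or $5$. Indeed, a pair over $p\geq17$ gives $P\geq16$, and $P\geq32$ unless $2$ splits. This exceeds the bound in each column.
\end{enumerate}

\subsection{Case $A$}
We use repeatedly that, by (\ref{hilb}), an inert prime of $\Sigma$ divides $\delta$. Also, if $7\mid d$ and $\p_7\notin R$, then $\delta$ is a nonzero square modulo $7$.

$D=13$. There is no prime $\fb$.

$D=17,41,65$. For $D=17$ or $41$ we have $N\fa\geq25$ and $N\fb\geq9$, so $P\geq12$. For $D=65$ we have $N\fa\geq13$ and $N\fb\geq5$, so $P\geq3$. All three are impossible.

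$D=8$. None of $2,3,5$ splits, and the bound leaves only $R=\{\p_2,(5)\}$. Then $\zeta\Pi=2$, which contradicts (a).

$D=12$. Here $R=\{\fa,\fb\}$ with $\fa\in\{(5),(7)\}$ and $\fb\in\{\p_2,\p_3\}$. For $\{\p_2,(5)\}$, condition (a) gives $|\Omega|=1$, whereas $5\mid\delta$; this contradicts (c). For $\{\p_3,(7)\}$ we have $\delta\in\{7,21\}$, so $7\in\Omega$. But $7$ is not good, as $-7\equiv2\pmod3$. The two other choices are (II) and (III).

$D=28$. Here $\fb=\p_2$ and $\fa\in\{\p_7,(5)\}$, and $R$ may also contain $\p_3,\p_3'$. The choice $\fa=\p_7$ gives (I) and (VI).

Suppose that $\fa=(5)$. Then $\delta$ is a multiple of $5$, a divisor of $30$ and a square modulo $7$, so $\delta\in\{15,30\}$. Hence $\p_3,\p_3'\in R$, and $|\Omega|=16$ by (a). This is equality in (\ref{omega}), so $2\in\Omega$ and therefore $30\in\Omega$. Now $-30$ has odd valuation at $\p_3,\p_3'$ and $(5)$. It is not a square in $\Q_2(\sqrt7)$, because neither $-30$ nor $-210$ is a square in $\Q_2$. This contradicts (b).

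$D=21$. Here $\fb=\p_3$ and $\fa\in\{(2),\p_7\}$. At none of these is $-1$ a square, so $R=\{\fa,\p_3,\p_5,\p_5'\}$. Note that $3$ is not a norm from $k$, since $(21,3)_7=-1$.

Suppose that $\fa=\p_7$, so $|\Omega|=16$. No totally positive element has odd valuation at $\p_3$ alone, so $|\Omega_R|\leq16$ and $\Omega=\Omega_R$. Consider $m=5(7+\sqrt{21})/2\in\Omega_R$. It has odd valuation at $\p_7,\p_5,\p_5'$, and $-m\equiv-1\pmod{\p_3}$. So $m$ is not good, a contradiction.

Suppose that $\fa=(2)$, so $|\Omega|=8$. The integer $\delta$ is even, divides $30$ and is a square modulo $7$, so $\delta\in\{2,30\}$. The class of $30$ equals that of $70$, and $-10\equiv-70\equiv2\pmod3$. Hence neither $10$ nor $30$ is good. It follows that $\delta=2$, and that $5,15\notin\Omega$.

For $m\in\Omega$, the norm $N(m)$ lies in $\{1,3,5,15\}\cdot\Q^{\times2}$, and its class $mm'$ lies in $\Omega$. So $N(m)$ is a rational square. By Lemma \ref{genus}, $\Omega$ is contained in the group generated by $2,3,5$, which has order $8$. Thus $10\in\Omega$, a contradiction.

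\subsection{Case $B$}
For $D=33$ and $D=69$ there is no prime $\fb$. For $D=285$ there is no prime of norm $2$, so $P\geq1$, which is too large.

$D=24$. Here $\fb=\p_2$. As $-1$ is a square at neither $\p_2$ nor $\p_3$, the set $R$ also contains $\p_5,\p_5'$. This is (V).

$D=60$. Here $R=\{\p_2,\p_3\}$ or $\{\p_3,\p_5\}$. In the first case $|\Omega|=1$, so $\delta\in\{1,15\}$, and neither is admissible. The second case is (IV).

This proves the necessity in Theorem \ref{main}.

\section{The existence and the geometry of the surfaces}\label{exist}

\subsection{Existence}
In each of the six cases $R'=R$ and $\Sigma\neq\emptyset$. We take the following data. All the groups $\Omega$ are generated by rational numbers, so they are stable under conjugation.
$$\begin{array}{c|c|c|c|c|c|c|c}
&d&\zeta&\Pi&\Sigma&\delta&\Omega&|\Omega|\\ \hline
\mathrm{(I)}&7&2/3&6&\{2,7\}&7&\{1\}&1\\
\mathrm{(II)}&3&1/6&48&\{3,5\}&5&\{1,5\}&2\\
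\mathrm{(III)}&3&1/6&48&\{2,7\}&7&\{1,7\}&2\\
\mathrm{(IV)}&15&2&8&\{3,5\}&5&\{1,2,3,6\}&4\\
\mathrm{(V)}&6&1/2&32&\{2,3\}&6&\{1,2,5,10\}&4\\
\mathrm{(VI)}&7&2/3&24&\{2,7\}&7&\{1,2,3,6\}&4
\end{array}$$
Each prime occurring in $\Omega$ ramifies in $k$ or lies below $R$, so $\Omega\subset\Omega_R$. Condition (a) is read off from the table.

For (c), the Hilbert symbols $(7,7)$, $(3,5)$, $(3,7)$, $(15,5)$ and $(6,6)$ equal $-1$ exactly at $\{2,7\}$, $\{3,5\}$, $\{2,7\}$, $\{3,5\}$ and $\{2,3\}$ respectively. So $\delta$ is admissible. Its class lies in $\Omega$, because $d$ is a square in $k$.

For (b), we show that $-3$ and each $-m$ with $m\in\Omega$ is a local square at some prime of $R$. We write $\sim$ for equality in $k^\times/k^{\times2}$.
\begin{enumerate}
\item[(I)] $-1\sim-7\equiv1\pmod8$, and $-3\equiv4\pmod7$.
\item[(II)] $-1$ and $-3$ are squares in $\mathbb F_{25}$, and $-5\equiv1\pmod3$.
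\item[(III)] $-1$ and $-3$ are squares in $\mathbb F_{49}$, and $-7\equiv1\pmod8$.
\item[(IV)] $-1\equiv-6\equiv4\pmod5$, and $-3\sim-5\equiv-2\equiv1\pmod3$.
\item[(V)] $-1\equiv4\pmod5$, $-3\sim-2\equiv-5\equiv1\pmod3$, and $-10\sim-15\equiv1\pmod8$.
\item[(VI)] $-1$ and $-3$ are as in (I), $-2\equiv1\pmod3$, and $-6\equiv1\pmod7$.
\end{enumerate}
Proposition \ref{criterion} now gives an irreducible fake quadric of mixed type in each case. In case (I), it is the quotient of the Shimura surface $\Gamma^1\backslash\HH^2$ itself by a free involution.

From now on $X=\Gamma\backslash\HH^2$ is any surface as in Theorem \ref{main}. Let $\pi:Y=\Gamma^0\backslash\HH^2\to X$ be the \'etale double cover, and $\sigma$ its involution.

\subsection{The tangent bundle}
We have $T_Y=L_1\oplus L_2$ with $\sigma^*L_1=L_2$, $L_i^2=0$ and $L_1L_2=e(Y)=8$. Let $H$ be ample on $X$. Then $L_1\cdot\pi^*H=L_2\cdot\pi^*H=-K_XH$.

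Suppose that $M\subset T_X$ is an invertible subsheaf with $2MH\geq-K_XH$. There is a nonzero map $\pi^*M\to L_i$ for some $i$, and comparing degrees shows that it is an isomorphism. Applying $\sigma$ gives $L_1\cong L_2$, which contradicts the intersection numbers. So $T_X$ is $H$-stable.

\subsection{Totally geodesic curves}
The relation between such curves and the descent of $B$ is well known (cf. \cite{Gr}, \cite{CS}); we recall the argument. A totally geodesic complex curve in $X$ lifts to a disc in $\HH^2$. This disc is either a fiber of a projection or the graph of some $h\in PSL_2(\R)$. Its stabilizer $\Lambda\subset\OO^1$ acts on it cocompactly.

The stabilizer of a fiber embeds in $SO(2)$ through $\iota_1$ or $\iota_2$. It is abelian, so this case does not occur. For a graph, consider the $\Q$-algebra
$$B_0=\{b\in B\mid\iota_2(b)=h\iota_1(b)h^{-1}\}.$$
It contains a subgroup of index at most $2$ in $\Lambda$, so it spans $B$ over $k$. Moreover $B_0\cap\sqrt d\,B_0=0$. Hence $B=B_0\otimes k$ has a semilinear automorphism with $\delta=1$. This contradicts Lemma \ref{symbols}, since $\Sigma\neq\emptyset$.

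\subsection{The intersection form}
Let $s$ be the interchange of the factors. Take $\varphi\in\Gamma\setminus\Gamma^0$ and $u$ as in Section \ref{swap}, and lift $\varphi$ to $x=(h_1,h_2)s\in GL_2^+(\R)^2\rtimes\Z/2$. Then $x^2=(c_1,c_2)u$ with real scalars $c_i$. Since $x$ commutes with $u$, we have $c_1=c_2$. So we may rescale $h_1$ to get $x^2=u$. The element $x$ and the preimage of $\Gamma^0$ in $B^\times$ now generate an extension $\tilde\Gamma$ of $\Gamma$ by $k^\times$.

Let $j$ be the usual factor of automorphy of $GL_2^+(\R)$. For $\gamma=(g_1,g_2)s^\epsilon\in\tilde\Gamma$ and $(w_1,w_2)=s^\epsilon z$, put
$$J(\gamma,z)=j(g_1,w_1)j(g_2,w_2),\qquad\mu(\gamma)=\det g_1\det g_2.$$
Then $J$ is a cocycle and $\mu$ is a character. The Jacobian of $\gamma$ is $(-1)^\epsilon\mu J^{-2}$. On $k^\times$ we have $J=N$ and $\mu=N^2$.

If $\lambda\in k^\times$ lies in the commutator subgroup of $\tilde\Gamma$, then $\mu(\lambda)=1$, so $N(\lambda)=\pm1$. As $d$ is divisible by $3$ or $7$, the number $-1$ is not a norm from $k$. Hence $N(\lambda)=1$. Since $\C^\times$ is divisible, $N$ therefore extends to a character $\theta:\tilde\Gamma\to\C^\times$.

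The cocycle $J/\theta$ descends to $\Gamma$. It defines a line bundle on $X$ whose square differs from $K_X$ by a flat line bundle. So $K_X$ is numerically divisible by $2$, and the intersection form is even by Wu's formula. This completes the proof of Theorem \ref{main}.

\end{document}
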